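\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\dw}{\mathrm{d}_{\mathrm{W}}}
\newcommand{\Ts}{T^*_{\mathrm{symm}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bv}{\bm{v}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\algo}[2]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
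\textbf{#1}\par\smallskip #2\end{minipage}}\end{center}}
\allowdisplaybreaks

\title{The Sample Complexity of Testing Convex Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many samples are needed to tell $N(0,I_n)$ from $N(0,I_n)$ conditioned on an unknown convex set that omits at least an $\eps$ fraction of the mass? De, Nadimpalli, and Servedio proved that the answer lies between $\Omega(n/\eps)$ and $O(n/\eps^2)$. We improve both bounds.
\begin{enumerate}
\item For $e^{-\sqrt n}\le\eps\le 1/2$ the answer is $\Theta\big(n/(\eps^2\log^2(1/\eps))\big)$, and it is attained by a linear-time algorithm. This formula fails once $\log(1/\eps)\gg\sqrt n$.
\item For all $n$ and $\eps$ the answer is $n\cdot\eps^{-\cE+o(1)}$ as $\eps\to0$, where $\cE$ is an explicit function of $\log(1/\eps)/n$ that decreases continuously from $2$ to $1$.
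\item In each fixed dimension the answer is $\Theta_n\big(\log^{(n-1)/4}(1/\eps)/\eps\big)$.
\end{enumerate}
The lower bounds hold even for symmetric convex sets. For mixtures of symmetric convex truncations we show that the known $O(n/\eps^2)$ bound is optimal. The main ingredient in (2) is a structure theorem for arbitrary subsets of Gaussian space: a set either spreads out quickly under noise, or correlates with one of a small, fixed family of functions.
\end{abstract}

\section{Introduction}

A distribution is \emph{truncated} when all points outside some set are discarded before they can be observed. Before correcting for truncation, one would like to know whether any has occurred. De, Nadimpalli, and Servedio \cite{DNS25} studied this question for the standard Gaussian measure $\gamma=N(0,I_n)$ and an unknown convex set $K\subseteq\R^n$.

An algorithm for their problem receives independent samples from a distribution $\cD$. With probability at least $9/10$ it must output ``un-truncated'' if $\cD=\gamma$, and ``truncated'' if $\cD$ is the conditioned measure $\gamma|_K$ for a convex $K$ with $0<\gamma(K)\le1-\eps$. Let $T^*(n,\eps)$ be the least number of samples that suffices, and let $\Ts(n,\eps)$ be the same quantity when $K$ is promised to be symmetric. The main results of \cite{DNS25} are
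\[
\Omega(n/\eps)\le \Ts(n,\eps)\le T^*(n,\eps)\le O(n/\eps^2),
\]
and to our knowledge neither bound has been improved. They determine the dependence on $n$ for constant $\eps$. This paper determines the dependence on $\eps$. Throughout, logarithms are natural and
\[
0<\eps\le 1/2,\qquad L:=\log(1/\eps).
\]

\subsection{Our Results}

\subsubsection{An Efficient Algorithm and a Matching Lower Bound}

\begin{theorem}[High dimension]\label{thm:high}
There are absolute constants $c,C>0$ such that, whenever $\eps\ge e^{-n}$,
\[
c\,\frac{n}{\eps^2L^2}\,e^{-CL^2/n}\ \le\ \Ts(n,\eps)\ \le\ T^*(n,\eps)\ \le\ C\,\frac{n}{\eps^2L^2}\,e^{-cL^2/n}.
\]
The upper bound is attained by an algorithm that runs in time linear in the size of its input. In particular, for $\eps\ge e^{-\sqrt n}$ both $T^*$ and $\Ts$ are $\Theta\big(n/(\eps^2\log^2(1/\eps))\big)$.
\end{theorem}

The algorithm of \cite{DNS25} also detects mixtures of symmetric convex truncations with $O(n/\eps^2)$ samples. For that larger class no logarithm can be saved.

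\begin{theorem}[Mixtures]\label{thm:mix}
Distinguishing $\gamma$ from an unknown mixture $\cD$ of symmetric convex truncations with $\dtv(\cD,\gamma)\ge\eps$ requires $\Omega(n/\eps^2)$ samples.
\end{theorem}

\subsubsection{The Whole Range of Parameters}

Theorem~\ref{thm:high} shows that the power of $1/\eps$ drops below $2$ when $L$ is proportional to $n$. We find this power exactly. For $\alpha>0$ define
\begin{equation}\label{eq:E}
\cE(\alpha):=\min_{0\le\rho<1}\ \frac{1+\rho}{1+3\rho}\left(2+\frac1{2\alpha}\log\frac1{1-\rho^2}\right).
\end{equation}
As a minimum of nondecreasing affine functions of $1/\alpha$, the function $\cE$ is continuous and nonincreasing. It satisfies $1<\cE(\alpha)<2$, with limits $\cE(0):=2$ and $\cE(\infty):=1$. For example, $\cE(1)\approx1.27$.

\begin{theorem}[The optimal exponent]\label{thm:exp}
As $\eps\to0$, uniformly in $n\ge1$, both $T^*(n,\eps)$ and $\Ts(n,\eps)$ are
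\[
n\cdot\eps^{-\cE(L/n)+o(1)}.
\]
\end{theorem}

At the low-dimensional end of the range we again obtain the answer up to a constant factor.

\begin{theorem}[Fixed dimension]\label{thm:fixed}
For each fixed $n\ge1$, both $T^*(n,\eps)$ and $\Ts(n,\eps)$ are $\Theta_n\big(L^{(n-1)/4}/\eps\big)$.
\end{theorem}

Two questions remain. When $n\to\infty$ and $L\gg\sqrt n$, our bounds match up to a factor $\eps^{-o(1)}$, but not up to a constant. Also, the algorithm for Theorem~\ref{thm:exp} uses exhaustive search, and we do not know whether its sample complexity can be attained in time polynomial in the input size.

\subsection{Techniques}

\noindent\textbf{Upper Bounds.}
Let $A=\R^n\setminus K$ be the missing set. Suppose that $\psi\ge0$ has unit norm in $L^2(\gamma)$ and that $\int_A\psi\,d\gamma$ is much larger than both $\gamma(A)$ and $T^{-1/2}$. Then the average of $\psi$ over $T$ samples is noticeably too small. For Theorem~\ref{thm:high} we take $\psi$ proportional to the density ratio of a slightly wider Gaussian. A classical dilation inequality shows that the wider Gaussian gives $A$ at least as much mass as it would give a halfspace of the same measure.

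Halfspaces are thus the worst case for this radial test. However, a missing halfspace is easy to find by searching over directions. Theorem~\ref{thm:exp} rests on a sharp form of this trade-off. Add noise of variance $s<1/2$ to the indicator of $A$. If the smoothed function is mostly below $T^{-s}$, then convexity of $K$ makes the radial test stronger by a factor of about $T^s$. Otherwise we show that $A$ has correlation about $T^{-1/2}$ with a member of a fixed family of $\exp(n^{O(1)})$ functions, and we test all of them. To build the family, we run Langevin dynamics for bounded time on a regularized version of the smoothed set. This splits it into Lipschitz images of a Gaussian, which are well approximated by images under polynomials of bounded degree.

For Theorem~\ref{thm:fixed} we compare the mass outside the convex hull of the sample with the number of vertices of the hull.

\medskip\noindent\textbf{Lower Bounds.}
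The hard instance of \cite{DNS25} is one random slab that removes mass $\eps$. We intersect about $\eps/q$ random slabs, each of which removes a much smaller mass $q$. Discarding the points outside a random slab is something an algorithm can do by itself. A hybrid argument therefore bounds the advantage against many slabs by their number times the advantage against one. All three lower bounds for convex sets follow by choosing $q$.

\subsection{Related Work}

The closest work is \cite{DNS25}, whose analysis uses the convex influences of \cite{DNS22}. We call its algorithm to handle large truncations, and we refine its $\chi^2$ calculation for one slab. Truncation by low-degree polynomial threshold functions is studied in \cite{DLNS24}, and an $\Omega(n/\eps)$ bound for testing halfspace truncation appears in \cite{CFHPS26}. Estimating or testing the parameters of a truncated Gaussian is a different problem; see \cite{KTZ19,CGWY25,LSSW26}.

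Several of our tools have earlier sources. Intersections of random halfspaces were used as extremal convex sets by Nazarov \cite{Naz03}. The dilation inequality goes back to \cite{LS70,ST74}. Our structure theorem is in the spirit of global hypercontractivity \cite{KLLM24} and of decompositions into mixtures of simple measures \cite{Eld18,Aus20,ELS20}. Its proof uses regularization by inf-convolution \cite{LL86}. It also draws on the entropy analysis of discretized Langevin dynamics \cite{VW19} and on the idea of stopping a Markov chain before it mixes \cite{LMRRW24}. The convex hull test adapts the volume estimator of Baldin and Rei\ss{} \cite{BR16}; see also \cite{LM22}.

\section{Preliminaries}

\subsection{Basic Notation and Background}

Boldface letters denote random objects. We write $\gamma_t=N(0,tI_n)$, and $\Phi$ for the standard normal distribution function. The symbols $\bg,\bg',\bg_0,\bg_1,\dots$ denote independent standard Gaussian vectors. For a random vector, $\|\by\|_{L^2}=(\E\|\by\|^2)^{1/2}$. The quadratic Wasserstein distance $\dw$ is the least value of $\|\by-\by'\|_{L^2}$ over couplings. Running times assume unit-cost real arithmetic and exponentiation.

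Appending independent Gaussian coordinates to each sample shows that $T^*(n,\eps)$ is nondecreasing in $n$. We use the following known bounds, with the error probability reduced by repetition.

\begin{proposition}[\cite{DNS25}]\label{prop:dns}
\textup{(a)} There is a linear-time algorithm $\textup{\textsc{Convex-Distinguisher}}(\cD,\eps)$ that solves the testing problem with $O(n/\eps^2)$ samples and error probability at most $1/100$. \textup{(b)} $\Ts(n,\eps)=\Omega(n/\eps)$.
\end{proposition}

\paragraph{Distances between distributions.}
We use $\dtv\le\frac12\sqrt{\chi^2}$. We write $\KL$ for relative entropy, and identify a random vector with its law in this notation. The chain rule and data processing give
\begin{equation}\label{eq:chain}
\KL\Big(\int P_y\,d\nu(y)\ \Big\|\ \int Q_y\,d\nu'(y)\Big)\le\KL(\nu\|\nu')+\int\KL(P_y\|Q_y)\,d\nu(y).
\end{equation}

\paragraph{Lower tails.}
If $\bm X_1,\dots,\bm X_T\ge0$ are i.i.d.\ with $\E\bm X_1^2\le1$, then for $t>0$ \cite{Mau03},
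\begin{equation}\label{eq:tail}
\Pr\Big[\tfrac1T\textstyle\sum_i\bm X_i\le\E\bm X_1-t\Big]\le e^{-Tt^2/2}.
\end{equation}

\subsection{Inequalities in Gaussian Space}

The following facts are standard; see \cite{BGL14,OD14}.

\begin{fact}\label{fact:gauss}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] \textup{(Isoperimetry.)} If $\gamma(S)=\Phi(z)$, then the open $r$-neighborhood of $S$ has measure at least $\Phi(z+r)$.
\item[\textup{(b)}] \textup{(Hypercontractivity.)} If two standard normal variables have correlation $\rho\in[0,1]$, and $S\subseteq\R$ has Gaussian measure $q$, then both lie in $S$ with probability at most $q^{2/(1+\rho)}$.
\item[\textup{(c)}] \textup{(Entropy contraction.)} If $\by$ is independent of $\bg$ and $0<a<1$, then $\KL(\sqrt a\,\by+\sqrt{1-a}\,\bg\,\|\,\gamma)\le a\,\KL(\by\|\gamma)$. Also, $\|\E\by\|^2\le2t\,\KL(\by\|\gamma_t)$ for every $t>0$.
\item[\textup{(d)}] \textup{(Low-degree approximation.)} Let $F:\R^N\to\R^n$ be $\Lambda$-Lipschitz, and let $F^{\le d}$ be its Hermite expansion truncated at degree $d\ge0$. Then $\E\|F(\bg)-F^{\le d}(\bg)\|^2\le\Lambda^2n/(d+1)$.
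\end{enumerate}
\end{fact}

Part (d) follows by applying $\E\|\nabla F_i\|^2=\sum_\alpha|\alpha|\widehat{F_i}(\alpha)^2$ to each coordinate. Finally, for $0<u<1$ define the \emph{radial function}
\[
\psi_u(x):=\frac{d\gamma_{1+u}}{d\gamma}(x)=(1+u)^{-n/2}\exp\Big(\frac{u\|x\|^2}{2(1+u)}\Big).
\]
Direct integration gives
\begin{equation}\label{eq:radial}
\int_A\psi_u\,d\gamma=\gamma_{1+u}(A),\qquad\int\psi_u^2\,d\gamma=(1-u^2)^{-n/2}.
\end{equation}

\section{An $O(n/(\eps^2\log^2(1/\eps)))$-Sample Algorithm for Convex Sets}\label{sec:high}

In this section we prove the upper bound in Theorem~\ref{thm:high}.

\subsection{A Useful Structural Result}

\begin{lemma}\label{lem:dilate}
There is an absolute constant $c_1\in(0,1]$ such that the following holds. If $K$ is convex and $A=\R^n\setminus K$ has $\gamma(A)=e^{-t}\le1/10$, then $\gamma_{1+u}(A)\ge e^{c_1ut/4}\gamma(A)$ for all $0<u<1$.
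\end{lemma}

\begin{proof}
Write $\gamma(K)=\Phi(z)$. Then $z\ge1$, and $z^2\ge c_1t$ by the Gaussian tail estimate. Put $\sigma=\sqrt{1+u}$ and $K'=K/\sigma$, and write $\gamma_{1+u}(K)=\gamma(K')=\Phi(z')$.

We claim that $z'\le z/\sigma$, and may assume that $z'>0$. If $x\notin K'$, then $K'$ lies in a halfspace of measure at most $\Phi(\|x\|)$. So $K'$ contains the open ball of radius $z'$ about the origin. By convexity, $K=K'+(\sigma-1)K'$ contains the $(\sigma-1)z'$-neighborhood of $K'$. Isoperimetry gives $z\ge\sigma z'$, as claimed.

The function $e^{x^2/2}\Phi(-x)$ is decreasing, so
\[
\gamma_{1+u}(A)\ge\Phi(-z/\sigma)\ge\Phi(-z)\exp\Big(\frac{z^2u}{2(1+u)}\Big)\ge\gamma(A)\,e^{c_1ut/4}.\qedhere
\]
\end{proof}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:high}}

For $\eps\ge1/10$ the bound is Proposition~\ref{prop:dns}(a). So assume $e^{-n}\le\eps<1/10$, and set
\[
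b=c_1/8,\qquad u=bL/n,\qquad w=nu^2=b^2L^2/n,\qquad\Delta=\eps(e^{2w}-1).
\]

\algo{Algorithm 1: The radial distinguisher}{
1. If $\textsc{Convex-Distinguisher}(\cD,1/10)$ outputs ``truncated,'' do the same.\par
2. Draw $T=\lceil400e^{-w}/(\eps^2w)\rceil$ samples. Output ``truncated'' if the average of $\psi_u$ over them is less than $1-\Delta/2$, and ``un-truncated'' otherwise.}

Since $w\le L/64$, we have $T=\Omega(n)$. Hence the total number of samples is $O(T)$, which is the claimed bound, and the running time is $O(nT)$.

Under $\gamma$ the function $\psi_u$ has mean $1$. By \eqref{eq:radial} and $u\le1/8$, its variance is at most $e^w-1$.

Now let $\cD=\gamma|_K$ and $A=\R^n\setminus K$. Step~1 succeeds if $\gamma(A)\ge1/10$, so suppose that $\gamma(A)=e^{-t}$ with $\log10\le t\le L$. Put $\theta=c_1u/4\le1/2$, and note that $\theta L=2w$. The function $t\mapsto e^{-t}(e^{\theta t}-1)$ is nonincreasing for $t\ge2$, because $(1-\theta)e^{2\theta}\ge1$. Lemma~\ref{lem:dilate} therefore gives
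\[
1-\E_{\cD}\psi_u=\frac{\gamma_{1+u}(A)-\gamma(A)}{\gamma(K)}\ge e^{-t}(e^{\theta t}-1)\ge\Delta.
\]
Since $\cD\le2\gamma$, the variance of $\psi_u$ under $\cD$ is at most $2(e^w-1)$. In both cases Chebyshev's inequality bounds the error probability of Step~2 by
\[
\frac{8(e^w-1)}{T\Delta^2}\le\frac{8}{T\eps^2(e^{2w}-1)}\le\frac{4e^{-w}}{T\eps^2w}\le\frac1{100},
\]
where we used $e^{2w}-1\ge2we^w$. \qed

\section{An Algorithm with the Optimal Exponent}\label{sec:exp}

This section proves the main part of the upper bound in Theorem~\ref{thm:exp}.

\begin{theorem}\label{thm:expub}
If $n\to\infty$ and $L/n\to\alpha\in(0,\infty)$, then $\log T^*(n,\eps)\le(\alpha\cE(\alpha)+o(1))n$.
\end{theorem}

\subsection{Useful Structural Results}

Fix $s\in(0,1/2)$ and write $\beta=1-s$. For a measurable set $A$ with $\gamma(A)>0$, let
\[
f(y):=\Pr[y+\sqrt s\,\bg\in A],\qquad\text{so that}\qquad\int f\,d\gamma_\beta=\gamma(A).
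\]

\begin{definition}
The set $A$ is \emph{$(s,r)$-clustered} if $\int_{\{f\ge e^{-sr}\}}f\,d\gamma_\beta\ge\gamma(A)/4$.
\end{definition}

Sets that are not clustered are caught by the radial test. The next lemma is the only direct use of convexity in this section.

\begin{lemma}\label{lem:spread}
If $\R^n\setminus A$ is convex and $A$ is not $(s,r)$-clustered, then $\gamma_{1/\beta}(A)\ge\frac14e^{sr}\gamma(A)$.
\end{lemma}

\begin{proof}
Let $\by\sim\gamma_\beta$ and $\bx=\by+\sqrt s\,\bg$. Given $\bx$, the vector $\by/\beta$ is a spherical Gaussian centered at $\bx$. If $\bx\in A$, then $A$ contains an open halfspace with $\bx$ on its boundary. Hence
\[
\int_{\beta A}f\,d\gamma_\beta=\Pr[\bx\in A,\ \by/\beta\in A]\ge\gamma(A)/2.
\]
At least $\gamma(A)/4$ of this integral comes from points where $f<e^{-sr}$. That part is at most $e^{-sr}\gamma_\beta(\beta A)=e^{-sr}\gamma_{1/\beta}(A)$.
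\end{proof}

Clustered sets are caught by a small family of tests that does not depend on the set.

\begin{theorem}[Structure theorem]\label{thm:structure}
Fix $s\in(0,1/2)$ and $\tau,\eta>0$. There is a constant $C$ such that, for all large $n$, there is a family $\cF$ of at most $\exp(n^C)$ nonnegative functions of unit norm in $L^2(\gamma)$ with the following property. For every $(s,\tau n)$-clustered set $A\subseteq\R^n$, some $\psi\in\cF$ satisfies
\[
\int_A\psi\,d\gamma\ge e^{-(\tau+\eta)n/2}.
\]
\end{theorem}

We prepare for the proof with two lemmas. The first bounds the entropy after one noisy step with an arbitrary drift.

\begin{lemma}\label{lem:step}
Let $(\by,\bm u)$ be independent of $\bg$, and let $0<a<1$. Then
\[
\KL\big(a\by+\bm u+\sqrt{1-a^2}\,\bg\,\big\|\,\gamma\big)\le a\,\KL(\by\|\gamma)+\frac{\E\|\bm u\|^2}{2(1-a)}.
\]
\end{lemma}

\begin{proof}
Let $\bz=\sqrt a\,\by+\sqrt{1-a}\,\bg_1$, so that $\KL(\bz\|\gamma)\le a\,\KL(\by\|\gamma)$ by Fact~\ref{fact:gauss}(c). The vector in the statement has the law of $\sqrt a\,\bz+\bm u+\sqrt{1-a}\,\bg_2$. Given $\bz$, this law is a mixture of the measures $N(\sqrt a\,\bz+\bm u,(1-a)I)$. Compare it with $\gamma=\int N(\sqrt a\,z,(1-a)I)\,d\gamma(z)$, using \eqref{eq:chain} and the convexity of $\KL$.
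\end{proof}

The log-Sobolev inequality bounds the relative entropy of $\pi\propto e^V\gamma$ by $\frac12\E_\pi\|\nabla V\|^2$. The second lemma says that $\pi$ is close to a mixture of simple measures that obey nearly the same bound on average.

\begin{lemma}[Decomposition]\label{lem:decomp}
For all $B\ge1$ and $\xi>0$ there are $k,\Lambda$ such that the following holds for every $n$. Let $V:\R^n\to(-\infty,0]$ be smooth with $B$-Lipschitz gradient. Let $\pi$ be the probability measure proportional to $e^V\gamma$, and suppose that $\E_\pi\|\nabla V\|^2\le Bn$. Then there is a random measure $\bm\nu$, which is always the image of $N(0,I_{kn})$ under a $\Lambda$-Lipschitz map, such that
\[
\dw(\E\bm\nu,\pi)\le\xi\sqrt n\qquad\text{and}\qquad\E\,\KL(\bm\nu\|\gamma)\le\tfrac12\E_\pi\|\nabla V\|^2+\xi n.
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\E_\pi\|\by\|^2=n+\E_\pi\langle\by,\nabla V(\by)\rangle$, and hence $\E_\pi\|\by\|^2\le3Bn$. Consider the Langevin diffusion
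\[
d\by_r=(\nabla V(\by_r)-\by_r)\,dr+\sqrt2\,d\bm B_r,\qquad\by_0\sim\pi,
\]
driven by a Brownian motion $(\bm B_r)$. Its drift is Lipschitz, and $\by_r\sim\pi$ for every $r$.

Let $t\ge1$ be large in terms of $B$ and $\xi$. Put $J=\lceil te^{4Bt}\rceil$, $h=t/J$, and $a=e^{-h}$, so that $\frac12e^{-4Bt}\le h\le e^{-4Bt}$. For $|r-r'|\le h$, stationarity gives
\[
\|\by_r-\by_{r'}\|_{L^2}\le h\big(\sqrt{Bn}+\sqrt{3Bn}\big)+\sqrt{2hn}\le5\sqrt{Bhn}.
\]
By variation of constants,
\[
\by_{(j+1)h}=a\by_{jh}+\int_{jh}^{(j+1)h}e^{r-(j+1)h}\,\nabla V(\by_r)\,dr+\sqrt{1-a^2}\,\bg_{j+1},
\]
where $\bg_1,\dots,\bg_J$ are independent standard Gaussians, independent of $\by_0$. With one more independent Gaussian $\bg_0$, define
\[
\bz_0=\by_0+\sqrt h\,\bg_0,\qquad\bz_{j+1}=a\bz_j+(1-a)\nabla V(\bz_j)+\sqrt{1-a^2}\,\bg_{j+1}.
\]
Let $\bm\nu$ be the law of $\bz_J$ given $\by_0$. For fixed $\by_0$, the vector $\bz_J$ is a Lipschitz function of $(\bg_0,\dots,\bg_J)$, with a constant that depends only on $B$ and $J$. We take $k=J+1$.

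The errors $e_j=\|\bz_j-\by_{jh}\|_{L^2}$ satisfy $e_0=\sqrt{hn}$ and $e_{j+1}\le e_j+Bh(e_j+5\sqrt{Bhn})$. Thus for $j\le J$,
\begin{equation}\label{eq:euler}
e_j\le6(1+Bh)^j\sqrt{Bhn}\le6e^{-Bt}\sqrt{Bn}.
\end{equation}
For large $t$ this proves the first claim.

Let $I_j$ be the expected relative entropy, with respect to $\gamma$, of the law of $\bz_j$ given $\by_0$. Then
\[
I_0=\tfrac12\big(\E\|\by_0\|^2+n(h-1+\log(1/h))\big)\le4Btn.
\]
Lemma~\ref{lem:step}, applied conditionally on $\by_0$, gives $I_{j+1}\le aI_j+\frac{1-a}2\E\|\nabla V(\bz_j)\|^2$. Iterating and using \eqref{eq:euler},
\[
I_J\le4Bte^{-t}n+\tfrac12\Big(\big(\E_\pi\|\nabla V\|^2\big)^{1/2}+6Be^{-Bt}\sqrt{Bn}\Big)^2.
\]
For large $t$ this proves the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

Let $A$ be $(s,\tau n)$-clustered. We will find a measure $\mu$ supported on $A$, and a measure $\lambda$ from a small fixed family, such that $\KL(\mu\|\gamma)+\KL(\mu\|\lambda)\le(\tau+\eta)n$. All constants below depend only on $s,\tau,\eta$, and not on $A$ or $n$.

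\paragraph{Step 1: Regularizing $\log f$.}
The function $W=\log f\le0$ is smooth. Let $\mu_z$ be $N(z,sI)$ conditioned on $A$. Differentiating under the integral sign shows that $\mu_z$ has mean $z+s\nabla W(z)$ and covariance $sI+s^2\nabla^2W(z)$. In particular, $\nabla^2W\succeq-I/s$. Since $\KL(\mu_z\|N(z,sI))=-W(z)$, for every $w\in\R^n$ we have
\begin{equation}\label{eq:shift}
\KL\big(\mu_z\,\big\|\,N(w,sI)\big)=-W(z)-\frac s2\|\nabla W(z)\|^2+\frac{\|z+s\nabla W(z)-w\|^2}{2s}.
\end{equation}
Taking $w$ to be the mean of $\mu_z$ shows that $\|\nabla W\|^2\le-2W/s$.

Let $\kappa\in(0,1/2)$ be a small constant, and put $\delta=s\kappa^2$, $\theta=1-\kappa^2$, and $p=1+\kappa$. Define
\[
U(y):=\min_z\Big\{W(z)+\frac{\|z-y\|^2}{2\delta}\Big\}.
\]
The objective has Hessian at least $(\theta/\delta)I$. Its unique minimizer $z(y)$ is the inverse of the map $z\mapsto z+\delta\nabla W(z)$, whose Jacobian is at least $\theta I$. So $z(\cdot)$ is smooth and $2$-Lipschitz, and
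\[
v(y):=\nabla U(y)=\nabla W(z(y))=\frac{y-z(y)}\delta
\]
is $(3/\delta)$-Lipschitz. At $z=y$ the objective has value $W(y)$ and gradient $\nabla W(y)$. Strong convexity therefore gives
\begin{equation}\label{eq:sandwich}
W\ \ge\ U\ \ge\ W-\frac{\delta}{2\theta}\|\nabla W\|^2\ \ge\ W/\theta.
\end{equation}
Define
\[
m(y):=z(y)+sv(y)=y+s\theta\,v(y),\qquad D(y):=-W(z(y))-\tfrac s2\|v(y)\|^2\ge0.
\]
Then \eqref{eq:shift} becomes
\begin{equation}\label{eq:shift2}
\KL\big(\mu_{z(y)}\,\big\|\,N(w,sI)\big)=D(y)+\frac{\|m(y)-w\|^2}{2s}.
\end{equation}
Also $-U=D+\frac{s\theta}2\|v\|^2$. Because $s\theta\le1/2$, this implies
\begin{equation}\label{eq:half}
2D+\tfrac12\|v\|^2\le\frac{-U}{s\theta}.
\end{equation}

\paragraph{Step 2: Tilting toward the clustered part.}
Let $\pi$ be the probability measure proportional to $e^{pU}\gamma_\beta$, and consider the convex function $Z(t)=\log\int e^{tU}d\gamma_\beta$. By \eqref{eq:sandwich}, $Z(1)\le\log\gamma(A)$. Since $p/\theta=1+\kappa/(1-\kappa)$ and $A$ is clustered, \eqref{eq:sandwich} also gives
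\[
Z(p)\ge\log\int f^{1+\kappa/(1-\kappa)}\,d\gamma_\beta\ge\log\frac{\gamma(A)}4-\frac{\kappa}{1-\kappa}\,s\tau n.
\]
By convexity,
\[
\E_\pi U=Z'(p)\ge\frac{Z(p)-Z(1)}\kappa\ge-\frac{s\tau n}{1-\kappa}-\frac{\log4}\kappa.
\]
Combine this with \eqref{eq:half}. If $\kappa$ is small enough and $n$ is large enough, then
\begin{equation}\label{eq:budget}
\E_\pi\Big[2D+\frac{p^2}2\|v\|^2\Big]\le\frac{p^2}{s\theta}\,\E_\pi[-U]\le(\tau+\eta/4)\,n.
\end{equation}
We now fix such a $\kappa$.

\paragraph{Step 3: Choosing a simple piece.}
Apply Lemma~\ref{lem:decomp} to $V(y)=pU(\sqrt\beta\,y)$, with a small constant $\xi\le1$. Its hypotheses hold with a constant $B$, by \eqref{eq:budget} and the Lipschitz bound on $v$. After rescaling by $\sqrt\beta$ we obtain a random measure $\bm\nu$ with
\[
\dw(\E\bm\nu,\pi)\le\xi\sqrt n,\qquad\E\,\KL(\bm\nu\|\gamma_\beta)\le\frac{\beta p^2}2\,\E_\pi\|v\|^2+\xi n.
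\]
Put $\Psi=2D+\frac s2\|v\|^2=-2U+(\frac s2-s\theta)\|v\|^2$. Since $v=\nabla U$ is Lipschitz,
\[
|\Psi(y')-\Psi(y)|\le O\big(\|v(y)\|\,\|y'-y\|+\|y'-y\|^2\big).
\]
By Cauchy--Schwarz and \eqref{eq:budget}, the mean of $\Psi$ under $\E\bm\nu$ is at most $\E_\pi\Psi+O(\xi n)$, where the implied constant does not depend on $\xi$. Add the last two bounds on expectations, and use $s+\beta p^2\le p^2$ and \eqref{eq:budget}. For small enough $\xi$, some outcome $\nu$ of $\bm\nu$ satisfies
\begin{equation}\label{eq:piece}
\KL(\nu\|\gamma_\beta)+\E_\nu\Big[2D+\frac s2\|v\|^2\Big]\le(\tau+\eta/2)\,n.
\end{equation}
This $\nu$ is the law of $F(\bg)$, where $\bg\sim N(0,I_{kn})$ and $F$ is Lipschitz with a constant bound.

\paragraph{Step 4: The family $\cF$.}
The map $m\circ F$ is also Lipschitz with a constant bound. Every term in \eqref{eq:piece} is nonnegative. So $\E_\nu\|v\|^2=O(n)$, and $\nu$ has mean of norm $O(\sqrt n)$ by Fact~\ref{fact:gauss}(c). Hence $\|\E\,m(F(\bg))\|=O(\sqrt n)$. Fact~\ref{fact:gauss}(d) with $d=0$ now gives $\|m(F(\bg))\|_{L^2}\le R\sqrt n$ for a constant $R$.

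Let $\zeta=\sqrt{s\eta}/2$. By Fact~\ref{fact:gauss}(d), there is a constant $d$ such that $m\circ F$ is within $L^2$ distance $\zeta\sqrt n$ of its degree-$d$ truncation. The polynomial maps $\R^{kn}\to\R^n$ of degree at most $d$ form a Euclidean space of dimension $n\binom{kn+d}d$ under the $L^2$ norm. Fix a $\zeta\sqrt n$-net $\mathcal N$ of its ball of radius $R\sqrt n$, with
\[
|\mathcal N|\le(1+2R/\zeta)^{n\binom{kn+d}{d}}\le\exp(n^C).
\]
The net does not depend on $A$. For $P\in\mathcal N$, let $\lambda_P$ be the law of $P(\bg)+\sqrt s\,\bg'$, and define
\[
\cF:=\Big\{\sqrt{d\lambda_P/d\gamma}\ :\ P\in\mathcal N\Big\}.
\]
These functions have unit norm in $L^2(\gamma)$. By construction, some $P\in\mathcal N$ satisfies $\E\|m(F(\bg))-P(\bg)\|^2\le4\zeta^2n=s\eta n$.

\paragraph{Step 5: The correlation.}
The measure $\mu=\int\mu_{z(y)}\,d\nu(y)$ is supported on $A$. Apply \eqref{eq:chain} and \eqref{eq:shift2} to the representations $\gamma=\int N(y,sI)\,d\gamma_\beta(y)$ and $\lambda_P=\E\,N(P(\bg),sI)$. This gives
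\begin{align*}
\KL(\mu\|\gamma)&\le\KL(\nu\|\gamma_\beta)+\E_\nu\Big[D+\frac s2\|v\|^2\Big],\\
\KL(\mu\|\lambda_P)&\le\E_\nu D+\frac{\E\|m(F(\bg))-P(\bg)\|^2}{2s}\le\E_\nu D+\frac{\eta n}2.
\end{align*}
By \eqref{eq:piece}, the sum of the two is at most $(\tau+\eta)n$. Finally, Jensen's inequality gives
\[
\log\int_A\sqrt{\frac{d\lambda_P}{d\gamma}}\,d\gamma\ \ge\ \E_\mu\log\Big(\sqrt{\frac{d\lambda_P}{d\gamma}}\cdot\frac{d\gamma}{d\mu}\Big)=-\frac{\KL(\mu\|\gamma)+\KL(\mu\|\lambda_P)}2\ \ge\ -\frac{(\tau+\eta)n}2.
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:expub}}

Fix $\tau>\alpha\cE(\alpha)$ and $\eta>0$. By \eqref{eq:E} there is $\rho\in(0,1)$ with
\begin{equation}\label{eq:choice}
\frac{1+3\rho}{1+\rho}\,\tau>2\alpha+\frac12\log\frac1{1-\rho^2}.
\end{equation}
Take $s=\rho/(1+\rho)<1/2$. Then $1/\beta=1+\rho$ and $1+2s=(1+3\rho)/(1+\rho)$. Let $\cF'$ consist of the family from Theorem~\ref{thm:structure} and the unit-norm function $(1-\rho^2)^{n/4}\psi_\rho$. Put $\Delta=e^{-(\tau+\eta)n/2}$.

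We claim that for large $n$, whenever $K$ is convex and $A=\R^n\setminus K$ has $\gamma(A)\ge\eps$, some $\psi\in\cF'$ has $\int_A\psi\,d\gamma\ge\Delta$. If $A$ is $(s,\tau n)$-clustered, this is Theorem~\ref{thm:structure}. Otherwise Lemma~\ref{lem:spread}, \eqref{eq:radial}, and \eqref{eq:choice} give
\[
\int_A(1-\rho^2)^{n/4}\psi_\rho\,d\gamma\ge\frac14\exp\Big(s\tau n-L-\frac n4\log\frac1{1-\rho^2}\Big)\ge e^{-\tau n/2}.
\]

\algo{Algorithm 2: The distinguisher for exponentially small $\eps$}{
1. If $\textsc{Convex-Distinguisher}(\cD,\Delta/4)$ outputs ``truncated,'' do the same.\par
2. Draw $T=\lceil e^{(\tau+2\eta)n}\rceil$ samples. Output ``truncated'' if some $\psi\in\cF'$ has sample average at most $\E_\gamma\psi-\Delta/4$, and ``un-truncated'' otherwise.}

Step~1 uses $O(n/\Delta^2)=o(T)$ samples. If $\cD=\gamma$, then by \eqref{eq:tail} Step~2 errs with probability at most $|\cF'|\exp(-T\Delta^2/32)$. This tends to zero because $T\Delta^2\ge e^{\eta n}$.

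Let $\cD=\gamma|_K$. Step~1 succeeds if $\gamma(A)\ge\Delta/4$. Otherwise take $\psi$ from the claim. Since $\E_\gamma\psi\le1$,
\[
\E_\cD\psi\le\frac{\E_\gamma\psi-\Delta}{1-\gamma(A)}\le\E_\gamma\psi-\Delta+2\gamma(A)\le\E_\gamma\psi-\Delta/2.
\]
Also $\E_\cD\psi^2\le2$. By Chebyshev's inequality, Step~2 errs with probability at most $32/(T\Delta^2)=o(1)$. The theorem follows on letting $\tau\downarrow\alpha\cE(\alpha)$ and $\eta\downarrow0$. \qed

\section{An Optimal Algorithm in Fixed Dimension}\label{sec:fixed}

Here we prove the upper bound in Theorem~\ref{thm:fixed}. Draw a $\mathrm{Poisson}(T)$ number of samples from $\cD$. Let $\bm P$ be their convex hull, let $\bm V$ be its number of vertices, and let $\bm M=T(1-\cD(\bm P))$.

\begin{lemma}\label{lem:hull}
If $\cD$ has a density, then $\E\big[(1+t)^{\bm V}e^{-t\bm M}\big]=1$ for every $t>-1$.
\end{lemma}

\begin{proof}
A subset of the sample is the vertex set exactly when it is in convex position and no sample falls outside its hull. By the multivariate Mecke formula \cite[Chapter~4]{LP17}, the expectation therefore equals
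\[
\sum_{j\ge0}\frac{((1+t)T)^j}{j!}\int\mathbf 1[x_1,\dots,x_j\text{ in convex position}]\;e^{-(1+t)T(1-\cD(\mathrm{conv}\{x_1,\dots,x_j\}))}\,d\cD^{\otimes j}.
\]
By the same formula with $(1+t)T$ in place of $T$, the $j$th term is the probability that the hull of a $\mathrm{Poisson}((1+t)T)$ sample has $j$ vertices.
\end{proof}

The hull of $N\ge2$ standard Gaussian points has $O_n((\log N)^{(n-1)/2})$ vertices in expectation \cite{AS92,BV94}. Hence there is a constant $C_n$ such that, for $T\ge100$, the number $v_0=C_n(\log T)^{(n-1)/2}$ is at least $4$ and satisfies $\Pr[\bm V>v_0]\le1/100$ when $\cD=\gamma$.

\algo{Algorithm 3: The convex hull distinguisher}{
Let $T=C_n'L^{(n-1)/4}/\eps$ for a large constant $C_n'$, and compute $\bm M_0=T(1-\gamma(\bm P))$. Output ``un-truncated'' if $\bm V\le v_0$ and $\bm M_0\le\bm V+6\sqrt{v_0}$. Otherwise output ``truncated.''}

Apply Lemma~\ref{lem:hull} with $t=\pm v_0^{-1/2}$, and use $\log(1+t)\ge t-t^2$. By Markov's inequality, with probability at least $1-2e^{-5}>0.98$ we have $t(\bm V-\bm M)-t^2\bm V\le5$ for both signs. On this event,
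\begin{equation}\label{eq:selfnorm}
\bm V\le v_0\quad\Longrightarrow\quad|\bm V-\bm M|\le6\sqrt{v_0}.
\end{equation}
If $\cD=\gamma$, then $\bm M_0=\bm M$, so the algorithm is correct with probability at least $0.97$.

If $\cD=\gamma|_K$, then $\bm P\subseteq K$ and $\gamma(\bm P)=\gamma(K)\cD(\bm P)$. Thus $\bm M_0-\bm M\ge\eps(T-\bm M)$. Suppose that \eqref{eq:selfnorm} holds and the output is ``un-truncated.'' Then $\bm M\le4v_0$ and $\bm M_0-\bm M\le12\sqrt{v_0}$, so $\eps(T-4v_0)\le12\sqrt{v_0}$. This is false for large $C_n'$, because $\log T\le\log C_n'+O_n(L)$.

Finally, capping the number of samples at $2T$ adds at most $1/T$ to the error probability. \qed

\section{Lower Bounds for Testing Convex Truncation}\label{sec:lb}

\subsection{Useful Preliminaries}

Let $\brho$ be the inner product of two independent uniform unit vectors in $\R^n$. For $n\ge2$ its density on $(-1,1)$ is at most $\sqrt n\,(1-\rho^2)^{(n-3)/2}$. A standard normal variable has the law of $\|\bg\|\brho$, with the factors independent. Jensen's inequality in $\|\bg\|^2$ therefore gives
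\begin{equation}\label{eq:mgf}
\E\,e^{tn\brho^2}\le(1-2t)^{-1/2}\qquad(0\le t<1/2).
\end{equation}

Fix $q\in(0,1/2]$. For a unit vector $v$, let $H_v=\{x:|\langle v,x\rangle|>r\}$, where $r$ is chosen so that $\gamma(H_v)=q$. Its complement $H_v^c$ is a symmetric slab. For $\langle v,w\rangle=\rho$, write
\[
R(\rho):=\gamma(H_v\cap H_w)-q^2.
\]

\begin{lemma}\label{lem:R}
We have $0\le R(\rho)\le q\rho^2$ and $R(\rho)\le q^{2/(1+|\rho|)}$. If $\ell:=\log(1/q)\ge1$, then also
\[
R(\rho)\le e^2q^2\ell^2\rho^2e^{2\ell|\rho|}.
\]
\end{lemma}

\begin{proof}
As in \cite{DNS25}, the Hermite expansion of the even function $\mathbf 1[|x|>r]$ gives $R(\rho)=\sum_{j\ge1}w_j\rho^{2j}$ with $w_j\ge0$ and $\sum_jw_j=q(1-q)$. This proves the first bound. The second is Fact~\ref{fact:gauss}(b), and it implies $R(\rho)\le q^2e^{2\ell|\rho|}$. That proves the third bound when $|\rho|\ge1/\ell$. When $|\rho|\le1/\ell$, the power series gives $R(\rho)\le\ell^2\rho^2R(1/\ell)\le e^2q^2\ell^2\rho^2$.
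\end{proof}

\subsection{From One Slab to Many}

\begin{proposition}\label{prop:hybrid}
Let $\eps\le1/100$, let $T\ge1/\eps$ be an integer, and let $\eps/T\le q\le\eps$. If
\begin{equation}\label{eq:crit}
(\eps/q)^2\;\E\big[e^{4TR(\brho)}-1\big]\le1/100,
\end{equation}
then $\Ts(n,\eps)>T$.
\end{proposition}

\begin{proof}
Let $m=\lceil2\eps/q\rceil$, so that $m\le3\eps/q\le3T$. Choose independent uniform unit vectors $\bv_1,\dots,\bv_m$, and put $\bm K_j=\bigcap_{i\le j}H_{\bv_i}^c$. These sets are symmetric and convex, and $\gamma(\bm K_j)\ge1-3\eps$. Let $Q_j$ be the law of $T$ independent samples from $\gamma|_{\bm K_j}$, averaged over the vectors. Thus $Q_0=\gamma^{\otimes T}$.

\emph{The set $\bm K_m$ removes enough mass.} We have
\[
1-\gamma(\bm K_m)\ge2\eps-\sum_{i<j}\gamma(H_{\bv_i}\cap H_{\bv_j}).
\]
By \eqref{eq:crit} and $e^x-1\ge x$, the expectation of the sum is at most
\[
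\frac92\Big(\frac\eps q\Big)^2\big(q^2+\E R(\brho)\big)\le\frac92\Big(\eps^2+\frac1{400T}\Big)\le\frac\eps{10}.
\]
So $\gamma(\bm K_m)\le1-\eps$ with probability at least $0.9$. A correct $T$-sample algorithm would therefore imply $\dtv(Q_0,Q_m)\ge0.81-0.1=0.71$.

\emph{One slab is hard to see.} Let $S_0=\gamma^{\otimes2T}$, and let $S_1$ be the law of $2T$ samples from $\gamma|_{H_{\bv}^c}$ for one uniform $\bv$. Expanding the square of the density gives
\[
1+\chi^2(S_1\|S_0)=\E\Big(1+\frac{R(\brho)}{(1-q)^2}\Big)^{2T}\le\E\,e^{4TR(\brho)}.
\]
Hence $\dtv(S_0,S_1)\le q/(20\eps)$.

\emph{The hybrid step.} Consider the following randomized map. Given $2T$ points, draw $\bv_1,\dots,\bv_{j-1}$ and output the first $T$ points that lie in $\bm K_{j-1}$, or fail if there are too few. Under either $S_0$ or $S_1$, conditionally on all the directions, the points survive independently with probability at least $3/4$. By Hoeffding's inequality the map fails with probability at most $e^{-T/4}$. The survivors of an infinite stream are independent samples from the conditioned measure. So the map sends $S_0$ to within distance $e^{-T/4}$ of $Q_{j-1}$, and $S_1$ to within distance $e^{-T/4}$ of $Q_j$. By data processing and the triangle inequality,
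\[
\dtv(Q_0,Q_m)\le m\Big(\frac q{20\eps}+2e^{-T/4}\Big)\le0.15+6Te^{-T/4}<0.2,
\]
where we used $T\ge100$. Thus no correct $T$-sample algorithm exists.
\end{proof}

\begin{corollary}\label{cor:hybrid}
Let $\eps\le1/100$ and let $T\ge1/\eps$ be an integer. If
$\eps^2\,\E\big[T^{(1+3|\brho|)/(1+|\brho|)}\big]\le10^{-4}$,
then $\Ts(n,\eps)>T$.
\end{corollary}

\begin{proof}
Take $q=1/T$. Then $4TR\le4$, so $e^{4TR}-1\le56TR$. By Lemma~\ref{lem:R}, the left side of \eqref{eq:crit} is at most $56\eps^2\,\E\big[T^{3-2/(1+|\brho|)}\big]$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:high}, \ref{thm:exp}, and \ref{thm:fixed}}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The upper bound was proved in Section~\ref{sec:high}. For the lower bound, let
\[
T=\Big\lfloor c\,\frac n{\eps^2L^2}\,e^{-64L^2/n}\Big\rfloor
\]
for a small absolute constant $c$. If $\eps>1/100$ or $T<1/\eps$, then the claimed bound follows from Proposition~\ref{prop:dns}(b). Otherwise we apply Proposition~\ref{prop:hybrid} with $q=\eps^2$, so that $\ell=2L$.

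For small $c$ we have $4TR(\rho)\le4Tq\rho^2\le n\rho^2/16$. We also use the elementary inequalities
\[
e^x-1\le xe^x,\qquad2\ell|\rho|\le\frac{n\rho^2}{16}+\frac{16\ell^2}n,\qquad\rho^2\le\frac8n\,e^{n\rho^2/8}.
\]
Together with Lemma~\ref{lem:R}, they give
\[
e^{4TR(\rho)}-1\le32e^2\,Tq^2\,\frac{\ell^2}n\,e^{16\ell^2/n}\,e^{n\rho^2/4}.
\]
By \eqref{eq:mgf}, the left side of \eqref{eq:crit} is at most $128\sqrt2\,e^2c$. This is below $1/100$ for small $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The function $\cE$ is continuous on the compact interval $[0,\infty]$. So it suffices to treat sequences with $\eps\to0$ and $L/n\to\alpha\in[0,\infty]$.

\emph{Case 1: $\alpha=0$.} The claim follows from Theorem~\ref{thm:high}, since $L^2/n$ and $\log L$ are $o(L)$.

\emph{Case 2: $0<\alpha<\infty$.} Here $\log n=o(L)$, and the upper bound is Theorem~\ref{thm:expub}. For the lower bound, fix $\tau$ with $\alpha<\tau<\alpha\cE(\alpha)$. Put $\eta=(\alpha\cE(\alpha)-\tau)/2$ and $T=\lfloor e^{\tau n}\rfloor$, so that $T\ge1/\eps$ for large $n$. By \eqref{eq:E}, for large $n$ and all $|\rho|<1$,
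\[
\phi(\rho):=\frac{1+3|\rho|}{1+|\rho|}\,\tau-\frac{2L}n\le\frac12\log\frac1{1-\rho^2}-\eta.
\]
Also $\phi\le2\tau$. Using the bound on the density of $\brho$,
\[
\eps^2\,\E\big[T^{(1+3|\brho|)/(1+|\brho|)}\big]\le\E\,e^{n\phi(\brho)}\le e^{6\tau}\,\E\,e^{(n-3)\phi(\brho)}\le2\sqrt n\,e^{6\tau-\eta(n-3)}\longrightarrow0.
\]
Corollary~\ref{cor:hybrid} gives $\Ts>T$. Now let $\tau\uparrow\alpha\cE(\alpha)$.

\emph{Case 3: $\alpha=\infty$.} The lower bound is Proposition~\ref{prop:dns}(b). For each fixed $a>0$ we eventually have $n\le\lceil L/a\rceil$. By monotonicity in the dimension and Theorem~\ref{thm:expub}, $\log T^*\le(\cE(a)+o(1))L$. Now let $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The upper bound was proved in Section~\ref{sec:fixed}. Let $T=\lfloor c_nL^{(n-1)/4}/\eps\rfloor$ for a small constant $c_n$. If $n=1$, $\eps>1/100$, or $T<1/\eps$, then the lower bound follows from Proposition~\ref{prop:dns}(b). Otherwise $\log T\ge L$. Since $\Pr[1-|\brho|\le t]=O_n(t^{(n-1)/2})$, we get
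\[
\eps^2\,\E\big[T^{(1+3|\brho|)/(1+|\brho|)}\big]\le(\eps T)^2\,\E\,e^{-L(1-|\brho|)/2}=O_n\big((\eps T)^2L^{-(n-1)/2}\big).
\]
For small $c_n$, Corollary~\ref{cor:hybrid} applies.
\end{proof}

\appendix
\section{Hardness for Mixtures of Symmetric Convex Sets}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Take $q=1/2$ in the notation of Section~\ref{sec:lb}, and let
\[
\cD_v=(1-2\eps)\,\gamma+2\eps\,\gamma|_{H_v^c}.
\]
This is a mixture of the truncations to $\R^n$ and to a symmetric slab, and $\dtv(\cD_v,\gamma)=\eps$. Its density with respect to $\gamma$ is $1-4\eps(\mathbf 1_{H_v}-1/2)$. Let $Q$ be the law of $T$ samples from $\cD_{\bv}$ for a uniform $\bv$. If $T\le n/(32\eps^2)$, then Lemma~\ref{lem:R} and \eqref{eq:mgf} give
\[
1+\chi^2(Q\|\gamma^{\otimes T})=\E\big(1+16\eps^2R(\brho)\big)^T\le\E\,e^{8\eps^2T\brho^2}\le\sqrt2.
\]
Hence $\dtv(Q,\gamma^{\otimes T})<1/2$, whereas a correct algorithm requires distance at least $4/5$.
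\end{proof}

\begin{thebibliography}{LMRRW24}\small

\bibitem[AS92]{AS92} F.~Affentranger and R.~Schneider. Random projections of regular simplices. \emph{Discrete Comput. Geom.} 7, 1992.

\bibitem[Aus20]{Aus20} T.~Austin. Multi-variate correlation and mixtures of product measures. \emph{Kybernetika} 56, 2020.

\bibitem[BGL14]{BGL14} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[BR16]{BR16} N.~Baldin and M.~Rei\ss. Unbiased estimation of the volume of a convex body. \emph{Stochastic Process. Appl.} 126, 2016. arXiv:1502.05510.

\bibitem[BV94]{BV94} Y.~Baryshnikov and R.~Vitale. Regular simplices and Gaussian samples. \emph{Discrete Comput. Geom.} 11, 1994.

\bibitem[CFHPS26]{CFHPS26} X.~Chen, R.~Ferreira Pinto Jr., N.~Harms, S.~Patel, and R.~A.~Servedio. Distribution-free halfspace testing with samples. arXiv:2608.11346, 2026.

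\bibitem[CGWY25]{CGWY25} C.~L.~Canonne, T.~Gouleakis, Y.~Wang, and J.~Q.~Yang. Gaussian mean testing under truncation. arXiv:2504.04682, 2025.

\bibitem[DLNS24]{DLNS24} A.~De, H.~Li, S.~Nadimpalli, and R.~A.~Servedio. Detecting low-degree truncation. \emph{STOC}, 2024. arXiv:2402.08133.

\bibitem[DNS22]{DNS22} A.~De, S.~Nadimpalli, and R.~A.~Servedio. Convex influences. \emph{ITCS}, 2022. arXiv:2109.03107.

\bibitem[DNS25]{DNS25} A.~De, S.~Nadimpalli, and R.~A.~Servedio. Testing convex truncation. \emph{Math. Stat. Learn.} 8:1--31, 2025. Preliminary version in \emph{SODA} 2023. arXiv:2305.03146.

\bibitem[Eld18]{Eld18} R.~Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} 28, 2018.

\bibitem[ELS20]{ELS20} R.~Eldan, J.~Lehec, and Y.~Shenfeld. Stability of the logarithmic Sobolev inequality via the F\"ollmer process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020. arXiv:1903.04522.

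\bibitem[KLLM24]{KLLM24} P.~Keevash, N.~Lifshitz, E.~Long, and D.~Minzer. Hypercontractivity for global functions and sharp thresholds. \emph{J. Amer. Math. Soc.} 37, 2024.

\bibitem[KTZ19]{KTZ19} V.~Kontonis, C.~Tzamos, and M.~Zampetakis. Efficient truncated statistics with unknown truncation. \emph{FOCS}, 2019.

\bibitem[LL86]{LL86} J.-M.~Lasry and P.-L.~Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.} 55, 1986.

\bibitem[LM22]{LM22} G.~Last and I.~Molchanov. Poisson hulls. arXiv:2212.02150, 2022.

\bibitem[LMRRW24]{LMRRW24} K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman, and D.~X.~Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. \emph{FOCS}, 2024.

\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[LS70]{LS70} H.~J.~Landau and L.~A.~Shepp. On the supremum of a Gaussian process. \emph{Sankhy\=a Ser. A} 32, 1970.

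\bibitem[LSSW26]{LSSW26} H.~Liu, D.~N.~Sridharan, D.~Steurer, and M.~Wiedmer. Fast algorithms for learning a Gaussian under halfspace truncation with optimal sample complexity. arXiv:2606.27298, 2026.

\bibitem[Mau03]{Mau03} A.~Maurer. A bound on the deviation probability for sums of non-negative random variables. \emph{J. Inequal. Pure Appl. Math.} 4, 2003.

\bibitem[Naz03]{Naz03} F.~Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.\ 1807, Springer, 2003.

\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[ST74]{ST74} V.~N.~Sudakov and B.~S.~Tsirelson. Extremal properties of half-spaces for spherically invariant measures. \emph{Zap. Nauchn. Sem. LOMI} 41, 1974.

\bibitem[VW19]{VW19} S.~Vempala and A.~Wibisono. Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices. \emph{NeurIPS}, 2019.

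\end{thebibliography}

\end{document}
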